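\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Centralizers in the Goldman Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the centralizer of every proper power in the Goldman Lie algebra of a hyperbolic surface. In characteristic zero, the centralizer of $x^m$, $m\geq 2$, is spanned by $x^m$ and the curves disjoint from $x$. This is false for $m=1$, but on a compact surface with boundary it holds for all but an exponentially small proportion of curves. We also determine the center over every commutative ring, for surfaces of finite or infinite type.
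\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a connected oriented surface with non-abelian fundamental group, of finite or infinite type, and let $K$ be a commutative ring. By a \emph{class} we mean a free homotopy class of oriented closed curves in $F$. Goldman \cite{Gol} proved that the formula
$$[x,y]=\sum_{p\in x\cap y}\epsilon(p)\,(x*_py)$$
makes the free $K$-module on the set of classes into a Lie algebra $\LL(F)$. Here the representatives are transverse, $\epsilon(p)$ is the sign of $p$, and $x*_py$ is the class of the loop product at $p$.

We write $i(x,y)$ for the geometric intersection number. A class $y$ is \emph{peripheral} if $i(y,z)=0$ for all $z$. On a surface of finite type these are the trivial class and the classes winding around one boundary component or puncture. The \emph{multiplicity} $\mu(y)$ of a non-trivial class is the largest $k$ such that $y$ is a $k$-th power, and $y$ is \emph{primitive} if $\mu(y)=1$.

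In characteristic zero, the center of $\LL(F)$ is known to be spanned by the peripheral classes. This is due to Etingof \cite{E} for closed surfaces, to Kabiraj \cite{K} for surfaces of finite type other than the pair of pants, and to Wakuda \cite{W} for the pair of pants. Kawazumi and Kuno \cite{KK} treated a surface of infinite genus. These theorems describe the elements that commute with every class. We describe the elements that commute with a single class.

\begin{main}\label{A}
Let $K$ be an integral domain, $x$ a primitive class, and $m$ a positive integer which is non-zero in $K$. Assume that $m\geq2$ or that $x$ is simple. Then $\xi=\sum c_y\,y$ commutes with $x^m$ if and only if each $y$ with $c_y\neq0$ satisfies one of the following:
$$y=x^m,\qquad i(x,y)=0,\qquad \mu(y)=0\text{ in }K.$$
\end{main}

For example, if $K=\Z$ and $x$ meets every non-peripheral class, the centralizer of $x^2$ is spanned by $x^2$ and the peripheral classes. So on a surface of finite type the center is already the intersection of two centralizers. The method also gives the center with arbitrary coefficients. In characteristic $p$ it is larger than in characteristic zero, because it contains all $p$-th powers.

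\begin{main}\label{B}
Let $K$ be any commutative ring. Then $\xi=\sum c_y\,y$ lies in the center of $\LL(F)$ if and only if $\mu(y)c_y=0$ for every non-peripheral class $y$.
\end{main}

The range of $m$ in Theorem \ref{A} is optimal: the conclusion fails for $m=1$ when $x$ is a figure eight (Proposition \ref{eight}). We do not determine the centralizer of every primitive class, but we show that on surfaces with boundary such failures are rare.

\begin{main}\label{C}
Let $K$ be an integral domain and let $F$ be compact with non-empty boundary. Measure word length in the basis of $\pi_1(F)$ dual to a system of arcs cutting $F$ into a disc. For all classes $x$ of word length $n$, apart from a proportion exponentially small in $n$, the centralizer of $x$ is the sum of $Kx$ and the center.
\end{main}

An explicit sufficient condition on the word $x$ is given in Definition \ref{mixed}.

Most earlier work on commuting elements concerns two single classes. Goldman \cite[Theorem 5.17]{Gol} showed that $[x,y]=0$ forces $i(x,y)=0$ when $x$ is simple. Chas \cite[Example 9.1]{Ch} found distinct non-simple classes that intersect and commute. Chas and Gadgil \cite{CG} recovered $i(x,y)$ from brackets of large powers. The result closest to Theorem \ref{A} is due to Wakuda \cite[Theorem 1.2]{W}, who extended work of Chas and Kabiraj \cite{CK2}. It says that in characteristic zero and for $m\geq2$, $[x^m,y]=0$ if and only if $i(x,y)=0$ or $y=x^m$. This is the case of Theorem \ref{A} in which $\xi$ has one term. Linear combinations appear in the center theorems of \cite{K,CK1,W}, but there the exponent $m$ is taken large or allowed to vary, which separates the contributions of different classes. For a fixed $m$, terms coming from different classes can cancel.
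\vspace{3mm}

\noindent\textbf{Idea of the proof:} We use the piecewise geodesic description of the terms of the bracket from \cite{CG,K}. From \cite{CK1,CK2,W} we take the idea of looking at an intersection point of smallest angle, and from \cite{W} the idea that for $m\geq2$ a self-intersection of $x$ produces a smaller angle. What we add is a comparison between different classes. If $w$ is the term of $[x^m,y]$ at a point of smallest angle, then every other class that can produce $w$ is strictly longer than $y$, unless $y$ is a power of $x$. So the longest term of $\xi$ that meets $x$ must be a power $x^k$.

The leading terms of $[x^m,x^k]$ really can be cancelled, so this case needs a second argument. We degenerate the metric to a tree. There the equations on a small family of words can be written down exactly, and they turn out to be inconsistent.
\vspace{3mm}

\noindent\textbf{Organization of the paper:} Section 2 collects facts about axes in the hyperbolic plane and in trees. Section 3 turns the relation $[x^m,\xi]=0$ into linear equations. Section 4 contains the non-cancellation lemma, and Section 5 deals with powers of $x$. Theorems \ref{A} and \ref{B} are proved in Section 6. Section 7 gives the counterexample for $m=1$ and the proof of Theorem \ref{C}.

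\section{Basics of hyperbolic geometry and trees}
A complete hyperbolic structure on the interior of $F$ makes $G=\pi_1(F)$ a torsion-free discrete subgroup of $PSL_2(\R)$. We identify classes with conjugacy classes $\la g\ra$ of $G$. A hyperbolic element $g$ has translation length $\tau_g$ and an oriented axis $A_g$ running from $g^-$ to $g^+$. Two axes with a common endpoint coincide. The centralizer of $g$ is infinite cyclic, and $g$ is not conjugate to $g^{-1}$.

We say that $g$ \emph{crosses} $h$ if $A_g$ and $A_h$ meet transversally. Then $\epsilon(g,h)=\pm1$ is the sign of the crossing and $\angle(g,h)\in(0,\pi)$ is the angle between the forward directions. Crossing and sign do not depend on the hyperbolic structure. We have $i(x,y)>0$ exactly when some element of $x$ crosses some element of $y$, and there are finitely many such pairs up to simultaneous conjugation.

If $g$ crosses $h$, the points $g^\pm,h^\pm$ cut $\partial\H$ into four open arcs. Let $J^+(g,h)$ be the one between $g^+$ and $h^+$, and $J^-(g,h)$ the one between $g^-$ and $h^-$.

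\begin{lemma}\label{product}
Suppose that $g$ crosses $h$ at the point $o$.
\begin{enumerate}
\item A product $w$ of copies of $g$ and $h$, in which both occur, is hyperbolic with $w^\pm\in J^\pm(g,h)$. So $w$ crosses $g$ and $h$, with $\epsilon(g,w)=\epsilon(g,h)=-\epsilon(h,w)$.
\item Let $u\in A_h$ lie at distance $\tau_h/2$ before $o$, and $v\in A_g$ at distance $\tau_g/2$ after $o$. Then $A_{gh}$ passes through $u$ and then $v$, and $d(u,v)=\tau_{gh}/2$.
\item For fixed $\tau_g$ and $\tau_h$, the length $\tau_{g^{-1}h}$ is a strictly increasing function of $\angle(g,h)$.
\item If $w^\pm\in J^\pm(g,h)$, then $\angle(w,h)<\angle(g,h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $w$ maps the closure of $J^+$ into $J^+$, and $w^{-1}$ does the same for $J^-$. Part (2) is \cite[Theorem 7.38.6]{B}. Part (3) follows from (2), applied to $g^{-1}$ and $h$, and the law of cosines. For (4), move $A_h$ to the imaginary axis. The geodesic from $-p$ to $q$, with $p,q>0$, meets the upward imaginary axis at the angle $\theta$ given by
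\begin{equation}\label{cot}
\cot^2(\theta/2)=q/p.\qedhere
\end{equation}
\end{proof}

In the rest of this section $F$ is compact. If $F$ has boundary, let $T$ be the tree dual to the lifts of a system of arcs cutting $F$ into a disc, that is, the Cayley tree of the dual basis. If $F$ is closed, let $T$ be the $\R$-tree dual to a measured geodesic lamination whose complementary regions are ideal polygons. In both cases $G$ acts freely on $T$ by isometries (see \cite{MS}). Each $g\neq1$ has an oriented axis $T_g$ and a translation length $\|g\|>0$.

Let $t(g,h)$ be the length of $T_g\cap T_h$ if this is a segment on which the two directions agree, and $0$ otherwise. We use three standard facts.
\begin{itemize}
\item[(T1)] There are hyperbolic structures $\rho_i$ and numbers $s_i>0$ such that $s_i\tau_g(\rho_i)\to\|g\|$ for all $g$. This is Thurston's compactification \cite{FLP}, applied to the double of $F$ if $F$ has boundary.
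\item[(T2)] Every non-degenerate segment of $T$ contains a point $z$ corresponding to a single leaf (or lifted arc) $\Lambda_z\subset\H$. The two sides of $\Lambda_z$ correspond to the two components of $T\setminus\{z\}$. The point $g^\pm$ lies on the side whose component contains the corresponding end of $T_g$. In particular, if $g$ crosses $h$ then $T_g$ meets $T_h$.
\item[(T3)] If $t(g,h)<\min(\|g\|,\|h\|)$, then $\|g^{-1}h\|\geq\|g\|+\|h\|-2t(g,h)$, with equality when $t(g,h)>0$ (see \cite[\S1]{CM}).
\end{itemize}
A crossing pair $g,h$ is \emph{coherent} if $T_g$ and $T_h$ share no non-degenerate segment with opposite directions. In that case pick $z\in T_g\cap T_h$. The axis of a product of copies of $g$ and $h$ is then the concatenation of the corresponding translates of $[z,gz]$ and $[z,hz]$, since this path does not backtrack.

\begin{lemma}\label{overlap}
Let $R\neq R'$ be conjugate, with $\|R\|=n$. A segment common to $T_R$ and $T_{R'}$ has length less than $n$ if the directions agree, and less than $n/2$ if they are opposite.
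\end{lemma}
\begin{proof}
In the first case, a common segment of length $n$ would give a fixed point of $R^{-1}R'$. In the second, write $R'=gRg^{-1}$ and identify $T_R$ with $\R$ so that the segment is $[0,\ell]$. On this segment $g^{-1}$ has the form $s\mapsto c-s$. If $\ell\geq n/2$, then $(c+jn)/2\in[0,\ell]$ for some $j\in\Z$, and $R^jg^{-1}$ fixes this point. So $g=R^j$ and $R'=R$, a contradiction.
\end{proof}

\section{Terms of the Goldman bracket}
Let $U$ and $Y$ be hyperbolic. The intersection points of their closed geodesics correspond to the double cosets $U^\Z gY^\Z$ for which $U$ crosses $gYg^{-1}$ (see \cite{CG}). A conjugacy class of crossing pairs accounts for $\mu(\la U\ra)\mu(\la Y\ra)$ double cosets. So for non-trivial classes $z$ and $y$,
\begin{equation}\label{bracket}
[z,y]=\mu(z)\mu(y)\sum_{(U,Y)}\epsilon(U,Y)\la UY\ra,
\end{equation}
where the sum is over crossing pairs in $z\times y$ up to simultaneous conjugation.

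Fix a primitive class $x$ and an element $\xi=\sum c_y\,y$. For non-trivial $y$ put $f(y)=\mu(y)c_y$, and write $f(g)$ for $f(\la g\ra)$. Let
$$S=\{y: f(y)\neq0\text{ and }i(x,y)>0\}.$$

\begin{lemma}\label{equation}
If $[x^m,\xi]=0$, then for every hyperbolic $W\in G$,
\begin{equation}\label{E}
m\sum_R\epsilon(R,W)\,f(R^{-m}W)=0.
\end{equation}
Here $R$ runs over the elements of $x$ crossing $W$, up to conjugation by powers of $W$. If $f(R^{-m}W)\neq0$ for such an $R$, then $\la R^{-m}W\ra\in S$.
\end{lemma}
\begin{proof}
By Lemma \ref{product}(1), $R$ crosses $R^{-m}W$ if and only if it crosses $W$, and the signs agree. This gives the last assertion. By \eqref{bracket}, it also shows that the coefficient of $\la W\ra$ in $[x^m,\xi]$ is the displayed expression with $R$ taken modulo the full centralizer of $W$. Multiplying by $\mu(\la W\ra)$ gives \eqref{E}.
\end{proof}

\section{Non-cancellation lemma}
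\begin{lemma}\label{nonca}
Let $x$ be primitive, and assume that $m\geq2$ or that $x$ is simple. Let $y$ be a class with $i(x,y)>0$ which is not of the form $x^k$ with $k\geq m$. Choose crossing elements $X\in x$ and $Y\in y$ with $\theta=\angle(X,Y)$ as small as possible, and put $W=X^mY$. If $R\in x$ crosses $W$ and $\angle(R,W)\leq\angle(X,W)$, then $R=W^jXW^{-j}$ for some $j\in\Z$.
\end{lemma}
\begin{proof}
Take $o,u,v$ as in Lemma \ref{product}(2), with $g=X^m$ and $h=Y$. The triangle $\Delta=uov$ has angles $\alpha=\angle(X,W)$ at $v$, $\beta=\angle(Y,W)$ at $u$, and $\pi-\theta$ at $o$. Its area is $\theta-\alpha-\beta>0$. Put $Y'=WYW^{-1}=X^mYX^{-m}$. By the choice of $\theta$,
\begin{equation}\label{min}
\text{no element of $x$ crosses $Y$ or $Y'$ at an angle less than $\theta$.}
\end{equation}
The configuration has a symmetry: the half-turn about $v$, followed by reversal of all directions, preserves $A_X$ and $A_W$ and exchanges $A_Y$ with $A_{Y'}$.

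Let $\alpha'=\angle(R,W)\leq\alpha$. After conjugating $R$ by a power of $W$, we may assume that $A_R$ meets $A_W$ at a point $v'\in[u,Wu]$. We show that $R=X$.

\smallskip
\noindent\textbf{Case 1: $\epsilon(R,W)=\epsilon(X,W)$.} By the symmetry we may assume $v'\in[u,v]$. If $v'=u$, then $\angle(R,Y)=\alpha'+\beta<\theta$, contrary to \eqref{min}. So $v'\neq u$.

Suppose that $R\neq X$, so that $A_R\neq A_X$. The backward ray of $A_R$ from $v'$ enters $\Delta$. It cannot leave through the side $ov$, since it would then form a triangle with angles $\pi-\alpha'$ and $\alpha$. So it meets $uo$ and cuts off a triangle properly contained in $\Delta$. Comparing areas gives
$$\angle(R,Y)-\alpha'-\beta<\theta-\alpha-\beta.$$
Hence $\angle(R,Y)<\theta$, again contrary to \eqref{min}. Therefore $R=X$.

\smallskip
\noindent\textbf{Case 2: $\epsilon(R,W)=\epsilon(Y,W)$.} We show that this case does not occur.

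Suppose that $R$ crosses $Y$. If the crossing lies on $A_W$, its angle is $|\alpha'-\beta|$. Otherwise $A_R,A_Y,A_W$ bound a triangle whose apex angle is $\angle(R,Y)$, and whose base angles are $\alpha',\pi-\beta$ or $\pi-\alpha',\beta$. In all cases $\angle(R,Y)\leq|\alpha'-\beta|<\theta$, contrary to \eqref{min}.

Suppose that $A_R=A_Y$. Then $Y=R^k$ with $k>0$, and $\beta=\alpha'\leq\alpha$. The sides of $\Delta$ opposite $\beta$ and $\alpha$ have lengths $m\tau_X/2$ and $k\tau_X/2$. So $k\geq m$, which was excluded.

The same arguments apply to $Y'$. Hence $A_R$ is disjoint from $A_Y$ and $A_{Y'}$ and separates them. In particular $R$ crosses $X$. So $x$ is not simple, and $m\geq2$.

Choose coordinates, reflecting if necessary, in which $X(z)=\lambda z$ with $\lambda>1$ and $A_Y$ runs from $-p$ to $q$, where $p,q>0$. Then $A_{Y'}$ runs from $-\lambda^mp$ to $\lambda^mq$. Since $W=X^mY=Y'X^m$, Lemma \ref{product}(1) shows that $A_W$ runs from $-p_0$ to $q_0$, and the above shows that $A_R$ runs from $-p_1$ to $q_1$, where
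$$0<p_0<p<p_1<\lambda^mp,\qquad q<q_1<\lambda^mq<q_0.$$
Put $s=p_0/p_1$ and $t=q_1/q_0$. We derive three incompatible inequalities.

\smallskip
\noindent\textbf{Claim 1:} $s+t+st\,p_1/q_1\geq1$.

Apply \eqref{cot} directly, and also after the map $z\mapsto(z+p_0)/(q_0-z)$. The inequality $\alpha'\leq\alpha$ becomes
$$\frac{(q_0+p_1)(q_1+p_0)}{(q_0-q_1)(p_1-p_0)}\geq\frac{q_0}{p_0}.$$
Clearing denominators gives $(p_0+q_0)(p_0q_0+p_1q_1+p_0p_1-p_1q_0)\geq0$. Now divide by $(p_0+q_0)p_1q_0$.

\smallskip
\noindent\textbf{Claim 2:} $\min(s,t)<1/\lambda$.

The axis of $X^{-1}RX$ runs from $-p_1/\lambda$ to $q_1/\lambda$. By \eqref{min} and Lemma \ref{product}(4), these points do not lie in $J^-(X,Y)=(-p,0)$ and $J^+(X,Y)=(q,\infty)$ simultaneously. So $p_1\geq\lambda p$ or $q_1\leq\lambda q$. The first gives $s<1/\lambda$. The second gives $t<\lambda^{1-m}\leq1/\lambda$, because $m\geq2$.

\smallskip
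\noindent\textbf{Claim 3:} $\max(s,t)<c$, where $c=(\lambda-1)q_1/(\lambda q_1+p_1)$.

The element $R$ is determined by $\frac{Rz+p_1}{Rz-q_1}=\lambda\frac{z+p_1}{z-q_1}$. This gives $R(\infty)=q_1/c$ and $R^{-1}(0)=-cp_1$.

The axis $RA_X$ of $RXR^{-1}$ runs from $R(0)\in(0,q_1)$ to $R(\infty)$. Suppose that it crosses $A_{Y'}$, at an angle $\theta'$. Then $A_X$, $A_R$, $RA_X$, $A_{Y'}$ bound a quadrilateral with angles $\gamma$, $\pi-\gamma$, $\theta'$, $\pi-\theta$, where $\gamma=\angle(X,R)$. The angle sum is less than $2\pi$, so $\theta'<\theta$, contrary to \eqref{min}. Hence $R(\infty)\leq\lambda^mq<q_0$, that is, $t<c$.

Symmetrically, $R^{-1}A_X$ does not cross $A_Y$. Hence $R^{-1}(0)\leq-p<-p_0$, that is, $s<c$.

\smallskip
Claims 2 and 3 give
$$s+t+st\,\frac{p_1}{q_1}<\frac1\lambda+c+\frac{c\,p_1}{\lambda q_1}=1,$$
which contradicts Claim 1.
\end{proof}

\begin{proposition}\label{longest}
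Let $K$ be any commutative ring. Let $x$ be primitive, assume that $m\geq2$ or that $x$ is simple, and suppose $[x^m,\xi]=0$. If $y$ has maximal length in $S$ for some hyperbolic structure, then $mf(y)=0$ or $y=x^k$ with $k\geq m$.
\end{proposition}
\begin{proof}
Suppose that $y$ is not such a power, and take $X,Y,W$ as in Lemma \ref{nonca}. Every index $R$ in \eqref{E} other than that of $X$ has $\angle(R,W)>\angle(X,W)$. By Lemma \ref{product}(3), $R^{-m}W$ is strictly longer than $X^{-m}W=Y$, so $f(R^{-m}W)=0$. Thus \eqref{E} reads $\pm mf(y)=0$.
\end{proof}

\section{Powers of the curve itself}
In this section $F$ is compact, $K$ is an integral domain, and $x$ is primitive and not simple, with $\|x\|=n$. We assume that $m\geq2$ is non-zero in $K$, that $[x^m,\xi]=0$, and that for some $k>m$,
\begin{equation}\label{bound}
\|y\|\leq kn\quad\text{for all }y\in S.
\end{equation}
We will show that $f(x^k)=0$.

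Choose crossing elements $P,Q\in x$, and choose them to be coherent if $x$ contains a coherent pair. A \emph{block} of a cyclic word $w$ in the letters $P,Q$ is a maximal run of one letter. For a block $B$ with at least $m$ letters, let $w_B$ be the word obtained by deleting $m$ letters of $B$.

\begin{lemma}\label{blocks}
If $w$ has $k+m$ letters and two or four blocks, then
$$\sum_{P\text{-blocks }B}f(w_B)=\sum_{Q\text{-blocks }B}f(w_B),$$
where only blocks with at least $m$ letters are counted.
\end{lemma}
\begin{proof}
Let $W\in G$ be the product of the letters of $w$. Each block of the periodic word $\cdots www\cdots$ gives an element $gPg^{-1}$ or $gQg^{-1}$ of $x$, where $g$ is the position at which the block starts. We call it a \emph{block element}. By Lemma \ref{product}(1), block elements cross $W$, with one sign for $P$-blocks and the other for $Q$-blocks. If $R$ is the element of a block $B$ with at least $m$ letters, then $R^{-m}W$ is represented by $w_B$.

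We will see that the elements of different blocks meet $T_W$ in different segments, so they are distinct. By \eqref{E}, it then suffices to prove the following: if $R\in x$ crosses $W$ and $\|R^{-m}W\|\leq kn$, then $R$ is the element of a block with at least $m$ letters.

\smallskip
\noindent\textbf{Case 1: $P$ and $Q$ are coherent.} The axis $T_W$ is a concatenation of segments of length $n$, one for each letter, and $\|W\|=(k+m)n$. By (T3), $t(R,W)\geq mn\geq2n$. So $T_R$ contains the segment of some letter, with the same direction. By Lemma \ref{overlap}, $R$ is the element of the block containing that letter. If this block has $e$ letters, then $T_R\cap T_W$ consists of the segments of these letters, extended at the two ends by a total of $t(P,Q)<n$. Hence $e\geq m$.

\smallskip
\noindent\textbf{Case 2: $x$ contains no coherent pair.} Now $T_P\cap T_Q=[z_0,z_1]$, where $T_P$ runs from $z_0$ to $z_1$ and $T_Q$ runs from $z_1$ to $z_0$. Its length $\ell$ satisfies $0<\ell<n/2$ by Lemma \ref{overlap}.

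To a block $P^e$ associate the segment $[z_1,P^ez_0]$, and to a block $Q^e$ the segment $[z_0,Q^ez_1]$. Each has length $en-\ell$. The appropriate translates of these segments concatenate without backtracking to form $T_W$. The axis of a block element meets $T_W$ exactly in the segment of its block. Thus $\|W\|\geq(k+m)n-4\ell>mn$, and (T3) gives
$$t(R,W)\geq mn-2\ell>n.$$
If $R$ is the element of a block with $e$ letters, then $en-\ell\geq mn-2\ell$, so $e\geq m$.

Suppose that $R$ is not a block element. By Lemma \ref{overlap}, $T_R\cap T_W$ is not contained in the segment of one block. So it overlaps the segments of two consecutive blocks, with elements $R_1$ and then $R_2$, in positive length. Since $x$ contains no coherent pair, $R$ crosses neither $R_1$ nor $R_2$. These two elements cross each other, so both endpoints of $A_R$ lie in one of the four arcs determined by $R_1^\pm,R_2^\pm$. By Lemma \ref{product}(1), $W^\pm\in J^\pm(R_1,R_2)$. As $R$ crosses $W$, the arc must be $J^+(R_1,R_2)$ or $J^-(R_1,R_2)$.

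Take a point $z$ as in (T2) in the interior of $T_R\cap T_{R_1}\cap T_W$. The whole of $T_{R_2}$ lies ahead of $z$. So $\Lambda_z$ separates $R_1^+$ and $R_2^\pm$ from $R_1^-$ and $R^-$, and therefore $R^-\notin J^+(R_1,R_2)$. In the same way, a point of $T_R\cap T_{R_2}\cap T_W$ shows that $R^+\notin J^-(R_1,R_2)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{recurrence}
Let $d\geq2$. Suppose that $a,u_0,\dots,u_{d-1},v_0,\dots,v_{d-2}\in K$ satisfy $u_0=u_{d-1}=v_0=v_{d-2}=a$ and
$$u_{i-1}+u_i=0\quad(1\leq i\leq d-1),\qquad v_{i-1}+v_i=u_i\quad(1\leq i\leq d-2).$$
Then $da=0$.
\end{lemma}
\begin{proof}
By induction, $u_i=(-1)^ia$ and $v_i=(-1)^i(i+1)a$. From $u_{d-1}=a$ we get $(-1)^da=-a$. So $a=v_{d-2}=-(d-1)a$.
\end{proof}

\begin{proposition}\label{powers}
Under the assumptions of this section, $f(x^k)=0$.
\end{proposition}
\begin{proof}
Put $a=f(x^k)$. Apply Lemma \ref{blocks} to $P^{k-(j-1)m}Q^{jm}$ for $j=1,2,\dots$ in turn. This gives
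\begin{equation}\label{two}
f(P^{k-jm}Q^{jm})=a\qquad(0\leq jm\leq k).
\end{equation}
If $m$ does not divide $k$, then for $j=\lceil k/m\rceil$ the $P$-block has between $1$ and $m-1$ letters, and the lemma gives $a=0$. So assume $k=dm$, where $d\geq2$.

For $s=1,2$ and $i,j\geq0$, let
$$w_s(i,j)=P^{im}\,Q\,P^{jm}\,Q^{sm-1}.$$
Put $u_i=f(w_1(i,d-1-i))$ and $v_i=f(w_2(i,d-2-i))$. If $i=0$ or $j=0$, the two runs of $Q$ merge. So \eqref{two} gives $u_0=u_{d-1}=v_0=v_{d-2}=a$.

For $1\leq i\leq d-1$, the word $w_1(i,d-i)$ has four blocks, and both $Q$-blocks have fewer than $m$ letters. Lemma \ref{blocks} gives $u_{i-1}+u_i=0$. For $1\leq i\leq d-2$, the word $w_2(i,d-1-i)$ has four blocks, and exactly one $Q$-block has at least $m$ letters. Lemma \ref{blocks} gives $v_{i-1}+v_i=u_i$.

By Lemma \ref{recurrence}, $ka=0$. Since $a=kc_{x^k}$ and $K$ is a domain, $a=0$.
\end{proof}

\section{Centralizers and the center}
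\begin{proof}[Proof of Theorem \ref{A}]
Each of the three conditions implies $[x^m,y]=0$, the last one by \eqref{bracket}.

For the converse, we first reduce to compact $F$. Represent $x$ and the non-trivial terms of $\xi$ by powers of primitive curves. The relation $[x^m,\xi]=0$ is witnessed by finitely many homotopies. So it holds in a compact connected $\pi_1$-injective subsurface with non-abelian fundamental group. Multiplicities are the same there, and each of the three conditions passes from the subsurface to $F$.

Subtract a multiple of $x^m$ from $\xi$, so that $c_{x^m}=0$. We must show that $S$ is empty. Suppose not. By Proposition \ref{longest}, for every hyperbolic structure the longest element of $S$ is a power of $x$ with exponent greater than $m$. In particular $x$ is not simple, so $m\geq2$. Let $k$ be the largest integer with $x^k\in S$. Then every element of $S$ is at most as long as $x^k$, for every hyperbolic structure. Now (T1) gives \eqref{bound}, and Proposition \ref{powers} gives $f(x^k)=0$. This contradicts $x^k\in S$.
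\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The condition is sufficient by \eqref{bracket}. Conversely, let $\xi$ be central, and suppose that $f(y_0)\neq0$ for a non-peripheral class $y_0=\la Y\ra$. Some $U\in G$ crosses $Y$. By Lemma \ref{product}(1) and (4), the elements $Y^jU$, $j\geq0$, cross $Y$ at strictly decreasing angles. Two given classes cross at only finitely many angles. So the primitive roots of these elements lie in infinitely many classes, all of which meet $y_0$.

Choose one of these classes, $x$, no positive power of which occurs in $\xi$. The corresponding set $S$ contains $y_0$. Let $y$ be a longest element of $S$. Proposition \ref{longest}, with $m=2$ and with $m=3$, gives $2f(y)=3f(y)=0$. So $f(y)=0$, a contradiction.
\end{proof}

\section{Primitive classes}
We first show that Theorem \ref{A} fails for $m=1$. As noted above, intersecting classes that commute were found by Chas \cite{Ch}. The proof below is a Lax pair argument of the kind used in \cite{AOS}.

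\begin{proposition}\label{eight}
Let $a,b$ generate the fundamental group of a pair of pants, with $a$, $b$, $ab^{-1}$ peripheral. For every $N$, each coefficient of the polynomial $\la(a+tb)^N\ra$ in $t$ commutes with $\la ab\ra$. In particular $\la a^jb\ra$ commutes with $\la ab\ra$ for all $j\geq2$, although these classes are distinct and intersect.
\end{proposition}
\begin{proof}
We work over $\Z$. Build the pair of pants from a square and two bands joining its top to its bottom, $a$ on the left and $b$ on the right. Draw positive words so that they go up through the square along straight segments. Draw $ab$ nearer to the middle of the square than a given positive word $y$.

A strand of $y$ passing from band $a$ to band $b$ crosses both strands of $ab$ with one sign. A strand passing from $b$ to $a$ crosses both with the other sign. There are no other crossings. The two loop products insert $ab$ and $ba$ into $y$ at that place. So, up to a global sign, $[\la ab\ra,\la y\ra]=\la Dy\ra$, where $D$ is the derivation with
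$$Da=a(ab+ba)-(ab+ba)a=a^2b-ba^2,\qquad Db=0.$$
For $L=a+tb$ we get $tDL=a^2L-La^2$. Hence $t\,D(L^N)=a^2L^N-L^Na^2$, and $\la D(L^N)\ra=0$. The coefficient of $t$ in $\la L^N\ra$ is $N\la a^{N-1}b\ra$. Finally, any two non-peripheral classes in a pair of pants intersect.
\end{proof}

Every $F$ contains a $\pi_1$-injective pair of pants, so these examples exist on every $F$. We do not know whether the curves $a^jb$ are the only primitive classes for which the conclusion of Theorem \ref{A} fails with $m=1$.

From now on $F$ is compact with boundary, and $T$ is the Cayley tree of Section 2, with its planar structure. Classes are cyclically reduced cyclic words. Suppose that $T_g\cap T_h$ is a non-empty finite segment. Then $g$ crosses $h$ exactly when $T_h$ joins and leaves $T_g$ on opposite sides.

\begin{definition}\label{mixed}
A cyclic word $x$ of length $n$ is \emph{well mixed} if, for some integer $r\leq n/10$,
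\begin{enumerate}
\item[(a)] its $n$ subwords of length $r$ are distinct, and
\item[(b)] each of them contains every reduced word of length three.
\end{enumerate}
\end{definition}

\begin{lemma}\label{mixedlemma}
Let $x$ be well mixed and let $X\in x$.
\begin{enumerate}
\item The class $x$ is primitive, and $t(R,R')<r$ for distinct $R,R'\in x$.
\item Every non-peripheral element of $G$ is crossed coherently by an element of $x$.
\item Among any $r$ consecutive edges of $T_X$ there is an edge $e$ with the following property. For each sign, some $Q\in x$ crosses $X$ coherently with that sign, and $T_Q\cap T_X=e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from (a). The axis of a non-peripheral element has side branches both to its left and to its right. Every vertex has a side branch, so some edge of the axis has a left branch at one end and a right branch at the other. That edge and those two branches form a path of length three, which we orient to agree with the axis. By (b), this path lies on the axis of an element of $x$. This proves (2).

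Vertices have valence at least four. So there is a reduced word of length three whose middle edge has branches on both sides at both ends. By (b), this word occurs among any $r$ consecutive edges of $T_X$, and the same argument proves (3).
\end{proof}

\begin{theorem}\label{mixedthm}
If $K$ is an integral domain and $x$ is well mixed, then the centralizer of $x$ is the sum of $Kx$ and the center.
\end{theorem}
\begin{proof}
Let $[x,\xi]=0$, and subtract a multiple of $x$ so that $c_x=0$. By Theorem \ref{B} and Lemma \ref{mixedlemma}(2), it suffices to show that $S$ is empty. Suppose not. Passing to a subsequence in (T1), we find $y\in S$ which has maximal length in $S$ for every $\rho_i$. Then $\|y\|$ is maximal in $S$ as well.

\smallskip
\noindent\textbf{Case 1: $y$ is not a positive power of $x$.} We begin with a construction. Let $X\in x$ and $Y\in y$ be any coherent crossing pair, let $z$ be a vertex of $T_X\cap T_Y$, and put $W=XY$. The axis $T_W$ consists alternately of translates of the \emph{$X$-segment} $[z,Xz]$ and of the \emph{$Y$-segment} $\sigma=[Y^{-1}z,z]$. A common prefix of the periodic words read along $T_X$ and $T_Y$ from $z$ is a prefix of every infinite concatenation of their periods, and likewise backwards. Hence $t(X,W)\geq n+t(X,Y)$.

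By \eqref{E}, some $R\in x$ crosses $W$, is not of the form $W^jXW^{-j}$, and has $\la R^{-1}W\ra\in S$. By maximality of $y$ and Lemma \ref{product}(3), $\angle(R,W)\leq\angle(X,W)$ for every $\rho_i$. So $R^{-j}W^j$ is at most as long as $X^{-j}W^j$, for all $j\geq1$ and every $\rho_i$. Apply (T1), and then (T3) with $j$ large. We obtain
$$t(R,W)\geq t(X,W)\geq n+t(X,Y).$$
The segment $I=T_R\cap T_W$ has fewer than $r$ edges in each translate of the $X$-segment. After conjugating $R$ by a power of $W$, we may therefore assume that $I$ overlaps $\sigma$ in more than $n-2r\geq8r$ edges, and extends beyond each end of $\sigma$ by fewer than $r$ edges.

\smallskip
\noindent\textbf{Claim:} Every coherent crossing pair in $x\times y$ has $t(X,Y)<2r$.

Otherwise, apply the construction to a pair with $t(X,Y)$ maximal, taking $z$ at distance at least $r$ from both ends of $T_X\cap T_Y$. Then $T_W$ and $T_Y$ agree on $\sigma$ and for $r$ further edges at each end. So $T_R$ joins and leaves $T_Y$ exactly as it joins and leaves $T_W$. Hence $R$ crosses $Y$ coherently with $t(R,Y)\geq n+t(X,Y)$. This contradicts maximality and proves the claim.

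\smallskip
Now apply the construction to any coherent pair, which exists by Lemma \ref{mixedlemma}(2). It gives $X_0\in x$ with $t(X_0,Y)>8r$. This overlap is finite, because $y$ is not a positive power of $x$. By the claim, $X_0$ does not cross $Y$. So $T_Y$ joins and leaves $T_{X_0}$ on the same side, say the left.

By Lemma \ref{mixedlemma}(3), some $X\in x$ crosses $X_0$ from right to left along a single edge, lying between $2r$ and $r$ edges before the end of $T_{X_0}\cap T_Y$. This $X$ also crosses $Y$ coherently. Apply the construction to this pair $X,Y$, with $z$ the initial vertex of that edge. There are three possibilities for the resulting $R$ and $I$.

If $I$ contains neither end of $\sigma$, then $R$ crosses $Y$ with $t(R,Y)\geq n$. This contradicts the claim.

If $I$ contains $Y^{-1}z$, then $T_R$ follows $T_Y$ for more than $8r$ edges after $Y^{-1}z$. The axis of $Y^{-1}X_0Y$ does so for at least $r$ and at most $2r$ edges. These two elements of $x$ are therefore distinct and share $r$ edges. This contradicts Lemma \ref{mixedlemma}(1).

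If $I$ contains $z$ but not $Y^{-1}z$, then $R=X_0$ by Lemma \ref{mixedlemma}(1). The axis $T_W$ joins $T_{X_0}$ where $T_Y$ does, on the left. It leaves $T_{X_0}$ along $T_X$, also on the left. So $R$ does not cross $W$, a contradiction.

\smallskip
\noindent\textbf{Case 2: $y=x^k$ with $k\geq2$.} Let $P\in x$. By Lemma \ref{mixedlemma}(3), choose $Q_1,Q_2\in x$ crossing $P$ coherently with the same sign, each along a single edge. Choose them so that the initial vertex $z_2$ of the second edge lies between $4r$ and $5r$ edges after the initial vertex $z_1$ of the first. Let $g$ and $h$ be the words read along $T_P$ from $z_1$ to $z_2$ and from $z_2$ to $Pz_1$. Both have length between $4r$ and $n-4r$. Let $q_i$ be the word of length $n$ read along $T_{Q_i}$ from $z_i$. For $s\geq1$ and $i,j\geq0$, the word
$$w_s(i,j)=q_1^i\;g\;q_2^j\;h(gh)^{s-1}$$
is cyclically reduced and has length $(i+j+s)n$.

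Let $W$ be such a word with $i+j+s=k+1$ and $(i,j)\neq(0,0)$. If $i,j\geq1$, its axis is divided into translates of the four displayed pieces. If $i$ or $j$ is zero, the pieces containing $g$ and $h$ merge, leaving two. Each piece lies on the axis of an element of $x$, and that axis meets $T_W$ in the piece and one further edge. These elements cross $W$. The sign is $\epsilon(Q_1,P)$ for the pieces $q_1^i$ and $q_2^j$, and is opposite for the other pieces.

If $R$ contributes to \eqref{E}, then $\|R^{-1}W\|\leq kn$, so $t(R,W)\geq n$ by (T3). Thus $T_R$ shares $r$ edges with some piece, and $R$ is the element of that piece. The piece cannot be $g$ or $h$ alone, since these are too short. For any other piece, $R^{-1}W$ is obtained by deleting one period from it.

Put $a=f(x^k)$. For words with two pieces and $s\geq2$, equation \eqref{E} becomes
$$f(w_s(i-1,0))=f(w_{s-1}(i,0)),\qquad f(w_s(0,j-1))=f(w_{s-1}(0,j)).$$
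Starting from $w_k(0,0)=x^k$, we get $f(w_s(k-s,0))=f(w_s(0,k-s))=a$ for $1\leq s\leq k$. For $i,j\geq1$, equation \eqref{E} becomes
$$f(w_s(i-1,j))+f(w_s(i,j-1))=\begin{cases}0&\text{if }s=1,\\ f(w_{s-1}(i,j))&\text{if }s\geq2.\end{cases}$$
So Lemma \ref{recurrence} applies with $d=k$, $u_i=f(w_1(i,k-1-i))$ and $v_i=f(w_2(i,k-2-i))$. It gives $ka=0$. As $a=kc_{x^k}$ and $K$ is a domain, $a=0$. This contradicts $x^k\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{mixedthm}, it is enough to count the words that are not well mixed. Let $G$ have rank $\nu$, and put $D=2\nu-1$ and $r=\lfloor n/10\rfloor$. There are at least $D^n/n$ classes of word length $n$.

If (a) fails, some rotation of the word contains the same subword of length $r$ at two positions. The later occurrence is determined by the letters preceding it. So (a) fails for $O(n^2D^{n-r})$ words.

In a random reduced word, whatever the earlier letters are, the next four letters contain a prescribed reduced word of length three with probability at least $D^{-4}$. So (b) fails for $O\big(nD^n(1-D^{-4})^{r/4}\big)$ words. Both bounds are exponentially small compared with $D^n/n$.
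\end{proof}

\end{document}
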